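\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\smallskip\noindent}

\title{Vanishing cycles, framed braids, and straight lines:\\ short proofs}
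\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massuyeau, Oancea and Salamon described, by means of a cocycle, how the
intersection numbers of vanishing cycles transform under the framed braid
group. Over the disc they proved that these data are freely parametrized by
the intersection numbers along straight lines. We give short proofs of their
three theorems. The theorem on straight lines reduces to a triangular system
of equations, and the cocycle identities reduce to a change of basis.
Injectivity of the cocycle follows by combing when the base point lies on the
boundary. For an interior base point that assertion is false, and we prove
instead that the fibers of the cocycle are the cosets of an infinite cyclic
group.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Let $X\to\Sigma$ be a holomorphic or symplectic Lefschetz fibration with
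fibers of complex dimension $n$ and one critical point in each singular fiber.
A path from a regular value $z_0$ to a critical value determines a vanishing
cycle $L$ in the fiber $M$ over $z_0$. Put
$$
\kappa:=(-1)^{n(n+1)/2},\qquad d:=\kappa\bigl(1+(-1)^n\bigr),
$$
so that $d=0$ for odd $n$ and $d=2(-1)^{n/2}$ for even $n$. Then
$\inner LL=d$, and the {\bf Picard--Lefschetz formula}~\cite[Chapter~I]{AGV}
says that the monodromy around the path acts on $H_n(M)$ by
\begin{equation}\label{eq:R}
R_Lx:=x-\kappa\inner Lx L.
\end{equation}
Massuyeau, Oancea and Salamon~\cite{MOS} studied how the resulting intersection
numbers depend on the paths. Their results are Theorems~A, B and~C below.
Our purpose is to prove these directly. One clause of Theorem~A needs a
correction; everything else is proved as stated there.

Throughout, $\Sigma$ is a compact connected oriented surface other than the
sphere, and $Z$ is a set of $m\ge1$ interior points, each equipped with a
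tangent vector $v_z\ne0$. The base point $z_0\notin Z$ lies on the boundary if
$\Sigma$ is the disc $\D$. We put $\Gamma:=\pi_1(\Sigma\setminus Z,z_0)$ and
compose paths from right to left. Fibrations have $Z$ as their set of critical
values, and $\rho$ is the action of $\Gamma$ on $H_n(M)$.

A {\bf marked distinguished configuration} is a tuple $c=(c_1,\dots,c_m)$ of
embedded arcs from $z_0$ to the points $z_i:=c_i(1)$ of $Z$. The arcs meet only
at $z_0$, leave it in distinct directions in clockwise order, and satisfy
$\dot c_i(1)=-v_{z_i}$. The homotopy classes of such configurations form a set
$\tC$. Let $g_{i,c}\in\Gamma$ be the counterclockwise loop about $z_i$ along
$c_i$. A {\bf monodromy character} for $c$ is a function
$\cN=(n_{ij}):\Gamma\to\Z^{m\times m}$ such that
\begin{equation}\label{eq:char}
\begin{gathered}
n_{ij}(g^{-1})=(-1)^nn_{ji}(g),\qquad n_{ii}(1)=d,\\
n_{ij}(g\,g_{k,c}\,h)=n_{ij}(gh)-\kappa\,n_{ik}(g)\,n_{kj}(h).
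\end{gathered}
\end{equation}
These functions form a set $\sN_c$. A fibration, with its vanishing cycles
oriented in the directions $v_z$, gives the character
$\cN^X_c(g):=\bigl(\inner{L_{c_i}}{\rho(g)L_{c_j}}\bigr)_{i,j}$.

The {\bf framed braid group} $\tB$ is the fundamental group, based at
$\{v_z\}$, of the space of unordered $m$-tuples of nonzero tangent vectors at
distinct interior points of $\Sigma\setminus\{z_0\}$. A framed braid $\sigma$
is traced out by an isotopy $\phi_t$ of $\Sigma$ that starts at the identity
and fixes $z_0$. It acts on $\Gamma$ and $\tC$ through $\phi_1$. Define
$\cS_c(\sigma)\in\GL_m(\Z[\Gamma])$ as follows. Its $(i,j)$ entry is
$c_i^{-1}\cdot\sigma_*c_j\in\Gamma$ if $\sigma_*c_j$ ends at $z_i$, and is zero
otherwise. Matrices over $\Z[\Gamma]$ are viewed as functions
$\Gamma\to\Z^{m\times m}$ and multiplied by convolution, and
$\cM^t(g):=\cM(g^{-1})^T$.

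If $z_0\notin\p\Sigma$, push the arcs off $\p\Sigma$ and enclose their union in
an embedded disc $U$, identified with the unit disc so that $z_0$ is its
center. Rotating $U$ once counterclockwise traces out a framed braid
$\Delta_c$, the {\bf full twist}.

\medskip\noindent{\bf Theorem~A.} {\it Let $c\in\tC$ and $\sigma,\tau\in\tB$.

\smallskip\noindent{\bf (i)} We have
\begin{equation}\label{eq:cocycle}
\cS_c(\sigma\tau)=\cS_c(\sigma)\,\sigma_*\cS_c(\tau),\qquad
\cS_{\tau_*c}(\sigma)=\cS_c(\tau)^{-1}\cS_c(\sigma)\,\sigma_*\cS_c(\tau).
\end{equation}
If $z_0\in\p\Sigma$ then $\cS_c$ is injective. If $z_0\notin\p\Sigma$ then
$\Delta_c$ has infinite order, and $\cS_c(\sigma)=\cS_c(\tau)$ if and only if
$\tau^{-1}\sigma$ is a power of $\Delta_c$.

\smallskip\noindent{\bf (ii)} The map $\cN\mapsto\cS_c(\tau)^t\cN\cS_c(\tau)$
is a bijection $\sN_c\to\sN_{\tau_*c}$.

\smallskip\noindent{\bf (iii)} For every Lefschetz fibration,
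$\cN^X_{\tau_*c}=\cS_c(\tau)^t\cN^X_c\cS_c(\tau)$.}

\medskip
In~\cite{MOS} injectivity is asserted for interior base points as well. We
explain in Section~\ref{sec:ex} why this fails. The argument there uses the
Earle--Eells theorem, the Epstein--Feustel theorem on isotopies of arcs, and
two multistep constructions of isotopies. We replace all of these by a short
induction on the strings. This is Artin's method of combing~\cite{Artin}, in
the form given to it by Fadell and Neuwirth~\cite{FN}.

Now let $\Sigma=\D$, and let $\Gamma_m$ be the free group on $g_1,\dots,g_m$.
Each $c\in\tC$ gives an isomorphism $\iota_c:\Gamma_m\to\Gamma$,
$g_i\mapsto g_{i,c}$. The abstract framed braid group $\tB_m$ of~\cite{KS} has
generators $\sigma_2,\dots,\sigma_m,\eps_1,\dots,\eps_m$ and relations
$$
\sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1},\qquad
\eps_k\sigma_k=\sigma_k\eps_{k-1},\qquad \eps_{k-1}\sigma_k=\sigma_k\eps_k,
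$$
with the remaining pairs commuting. It acts on $\tC$ contravariantly by the
classical elementary moves (compare~\cite[Chapter~I]{AGV}). On homotopy classes
of paths these are
\begin{equation}\label{eq:moves}
\sigma_k^*:(c_{k-1},c_k)\mapsto(c_k\,g_{k-1,c}^{-1},\,c_{k-1}),\qquad
\eps_i^*:c_i\mapsto c_i\,g_{i,c},
\end{equation}
the other paths being unchanged. It also acts on $\Gamma_m$: the $\eps_i$ act
trivially, and $(\sigma_k)_*$ sends $g_{k-1},g_k$ to
$g_{k-1}g_kg_{k-1}^{-1},g_{k-1}$ and fixes the other generators.

Let $\sN_m$ be the set of integer matrices $N=(n_{ij})$ with $N^T=(-1)^nN$ and
$n_{ii}=d$. Such a matrix defines the form $x^TNy$ on $\Z^m$ and on
$\HH_N:=\Z^m/\ker N$. It also defines a representation
$$
\rho_N:\Gamma_m\to\GL_m(\Z),\qquad \rho_N(g_i):=R_{e_i}=\one-\kappa E_iN.
$$
Here $e_1,\dots,e_m$ is the standard basis and $E_i:=e_ie_i^T$. Write $\Pi_k$
for the matrix of the transposition $(k-1,k)$, and $D_i$ for the diagonal
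matrix that multiplies $e_i$ by $(-1)^{n+1}$ and fixes the other $e_j$.

\medskip\noindent{\bf Theorem~B.} {\it {\bf (i)} There is exactly one function
$S:\tB_m\times\sN_m\to\GL_m(\Z)$ such that, with
$\sigma^*N:=S(\sigma,N)^TNS(\sigma,N)$,
\begin{gather}
S(\sigma\tau,N)=S(\sigma,N)\,S(\tau,\sigma^*N),\label{eq:Scoc}\\
S(1,N)=\one,\qquad S(\sigma_k,N)=\Pi_k-\kappa\,n_{k-1,k}E_{k-1},\qquad
S(\eps_i,N)=D_i.\label{eq:Snorm}
\end{gather}
{\bf (ii)} The formula $\sigma^*N$ defines a contravariant action of $\tB_m$ on
$\sN_m$. For every Lefschetz fibration over $\D$ the matrices
$N^X_c:=\cN^X_c(1)$ satisfy $N^X_{\sigma^*c}=\sigma^*N^X_c$.

\smallskip\noindent{\bf (iii)} The matrix $S=S(\sigma,N)$ induces an isomorphism
$\HH_{\sigma^*N}\to\HH_N$ preserving the forms, and
$\rho_{\sigma^*N}(g)=S^{-1}\rho_N(\sigma_*g)S$ for $g\in\Gamma_m$.}

\medskip
The action on matrices goes back, in its upper triangular version, to
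Bondal~\cite{Bondal}; see also Brieskorn~\cite{Brieskorn}.

Call $Z\subset\D$ {\bf admissible} if no segment between two of its points
contains a third. For $z\ne z'$ in such a set, let $s(z,z')$ be the following
path. It leaves $z'$ in the direction $v_{z'}$, turns clockwise about $z'$ until
it meets the segment, follows the segment, and turns counterclockwise about $z$
until it reaches the direction $v_z$. Thus $s(z',z)=s(z,z')^{-1}$. Let $s(z,z)$
be constant. The {\bf intersection numbers along straight lines} are
\begin{equation}\label{eq:Q}
Q_{c,N}(z_i,z_j):=\bigl(N\rho_N(g)\bigr)_{ij},\qquad
g:=\iota_c^{-1}\bigl(c_i^{-1}\cdot s(z_i,z_j)\cdot c_j\bigr).
\end{equation}
Let $\sN_Z$ be the set of functions $Q:Z\times Z\to\Z$ with
$Q(z',z)=(-1)^nQ(z,z')$ and $Q(z,z)=d$.

\medskip\noindent{\bf Theorem~C.} {\it Let $Z$ be admissible. Then
$Q_{\sigma^*c,\sigma^*N}=Q_{c,N}$ for all $\sigma\in\tB_m$, $c\in\tC$ and
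$N\in\sN_m$. For each $Q\in\sN_Z$ there is exactly one equivariant map
$\tC\to\sN_m$, $c\mapsto N_c$, such that $Q_{c,N_c}=Q$ for all $c$.}

\medskip
The proof in~\cite{MOS} presents a groupoid of paths by generators and
relations, and constructs a character on it by nested inductions involving the
extremal points of $Z$. Kapranov, Soibelman and
Soukhanov~\cite[\S\S2.1--2.2]{KSS} prove a counterpart for perverse sheaves.
They work with the classification of Gelfand, MacPherson and
Vilonen~\cite{GMV}, and move the singular points, using isomonodromic
deformations and wall-crossing. We leave the points where they are and
evaluate~\eqref{eq:Q} in one well chosen basis. The result,
equation~\eqref{eq:triangular}, is visibly triangular, and this proves the
theorem. Triangular relations of this kind are not new. They occur between
soliton numbers and Stokes matrices in Cecotti--Vafa~\cite{CV}, and the sums
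over convex paths in~\cite[\S2.5]{KSS} express curvilinear data through
rectilinear data. Parallel cuts are also the standard device for computing
Stokes matrices~\cite{DHMS}. The point here is that no other input is needed.

Section~\ref{sec:paths} contains the algebraic part of Theorem~A, and
Section~\ref{sec:braid} determines the fibers of $\cS_c$. Theorems~B and~C are
proved in Sections~\ref{sec:B} and~\ref{sec:C}, independently of
Section~\ref{sec:braid}. Section~\ref{sec:ex} discusses the full twist. No
result of~\cite{MOS} is used.

\section{Paths and monodromy characters}\label{sec:paths}

Let $P$ be the set of homotopy classes of paths that start at $z_0$, meet $Z$
only at their endpoint $z$, and arrive there with velocity $-v_z$. Equivalently,
replace each $z\in Z$ by its circle of directions, and take paths from $z_0$ to
the boundary points given by the $v_z$. The group $\Gamma$ acts freely on $P$
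from the right, with one orbit for each $z\in Z$. A {\bf basis} is a tuple
$c\in P^m$ containing one element of each orbit. Every marked distinguished
configuration gives a basis.

The {\bf meridian} $g_p\in\Gamma$ of $p\in P$ is the counterclockwise loop along
$p$ about its endpoint. Thus $g_{c_i}=g_{i,c}$, and
\begin{equation}\label{eq:rack}
g_{ph}=h^{-1}g_ph,\qquad h\in\Gamma.
\end{equation}
(This structure is the fundamental rack of Fenn and Rourke~\cite{FR}.) For a
Lefschetz fibration, the vanishing cycles $L_p\in H_n(M)$ satisfy
\begin{equation}\label{eq:PL}
L_{ph}=\rho(h)^{-1}L_p,\qquad \inner{L_p}{L_p}=d,\qquad \rho(g_p)=R_{L_p},
\end{equation}
and $\rho$ preserves the intersection form~\cite[Chapter~I]{AGV}. This is all we
need to know about fibrations.

\begin{proof}[Proof of Theorem~A, apart from the fibers of $\cS_c$]
Regard $c$ as a row vector. It is a basis of the free right $\Z[\Gamma]$-module
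$\Z[P]$, and the definition of $\cS_c$ reads
\begin{equation}\label{eq:basis}
\sigma_*c=c\,\cS_c(\sigma).
\end{equation}
Since $\sigma_*(ph)=(\sigma_*p)(\sigma_*h)$, we can compute $\sigma_*\tau_*c$ in
three ways:
$$
c\,\cS_c(\sigma\tau)=c\,\cS_c(\sigma)\,\sigma_*\cS_c(\tau)
=c\,\cS_c(\tau)\,\cS_{\tau_*c}(\sigma).
$$
This gives~\eqref{eq:cocycle}.

The formula $\chi(c_ig,c_jh)=n_{ij}(gh^{-1})$ identifies functions
$\cN:\Gamma\to\Z^{m\times m}$ with functions $\chi:P\times P\to\Z$ that are
invariant under the diagonal action of $\Gamma$. Under this identification the
conditions~\eqref{eq:char} become
\begin{equation}\label{eq:chi}
\begin{gathered}
\chi(q,p)=(-1)^n\chi(p,q),\qquad \chi(p,p)=d,\\
\chi(p,qg_r^{-1})=\chi(p,q)-\kappa\,\chi(p,r)\chi(r,q)
\end{gathered}
\end{equation}
for all $p,q,r\in P$. For the last one, use invariance and~\eqref{eq:rack} to
assume $r=c_k$, and write $p=c_ig$, $q=c_jh^{-1}$.

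The conditions~\eqref{eq:chi} do not mention $c$. Hence $\sN_c$ and
$\sN_{\tau_*c}$ are two coordinate descriptions of one set. If
$\tau_*c_j=c_{\pi(j)}s_j$ with $s_j\in\Gamma$, the change of coordinates is
$$
\chi\bigl((\tau_*c_i)g,\tau_*c_j\bigr)=n_{\pi(i)\pi(j)}(s_igs_j^{-1})
=\bigl(\cS_c(\tau)^t\cN\cS_c(\tau)\bigr)(g)_{ij}.
$$
This proves~(ii). By~\eqref{eq:PL}, the invariant function
$\chi(p,q):=\inner{L_p}{L_q}$ corresponds to $\cN^X_c$ for every $c$. This
proves~(iii).
\end{proof}

\section{The framed braid group}\label{sec:braid}

By~\eqref{eq:basis}, $\cS_c(\sigma)=\cS_c(\tau)$ if and only if
$\tau^{-1}\sigma$ fixes $c$ in $P^m$. So the following proposition completes
the proof of Theorem~A.

\begin{proposition}\label{prop:stab}
Let $c\in\tC$. The stabilizer in $\tB$ of its class in $P^m$ is trivial if
$z_0\in\p\Sigma$, and is infinite cyclic with generator $\Delta_c$ otherwise.
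\end{proposition}

We use two standard fibrations. Isotopies always start at the identity.

\begin{description}
\item[(F1)] (Isotopy extension~\cite{Palais}.) Let $Y$ be a finite subset of a
compact surface $W$, and let $x\notin Y$ be an interior point. On the group of
diffeomorphisms fixing $Y$ pointwise, evaluation at $x$ is a fibration over
$\operatorname{int}W\setminus Y$. Hence, if an isotopy fixing $Y$ moves $x$
along a contractible loop in $\operatorname{int}W\setminus Y$, it can be
deformed, with fixed ends and still fixing $Y$, to one that also fixes $x$. The
same holds for a nonzero tangent vector at $x$, with the loop taken in the
bundle of nonzero tangent vectors.
\item[(F2)] (Fadell--Neuwirth~\cite{FN}.) The map
$(x_0,\dots,x_m)\mapsto x_0$ on the space of ordered tuples of distinct points
of $\operatorname{int}\Sigma$ is a fibration. Since $\pi_2(\Sigma)=0$, it
follows for $z_0\notin\p\Sigma$ that a pure braid in $\Sigma\setminus\{z_0\}$ is
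trivial if it becomes trivial in $\Sigma$ after adding the constant string
$z_0$.
\end{description}

We also need an observation. Let $\phi_t$ be an isotopy of a surface that fixes
$a$ and moves $x$ along a loop $\beta$, and let $\gamma$ be a path from $a$ to
$x$. The square $(u,t)\mapsto\phi_t(\gamma(u))$ shows that
$\phi_1\circ\gamma\simeq\beta\cdot\gamma$, where $\simeq$ denotes homotopy with
fixed endpoints. Hence
\begin{equation}\label{eq:square}
\phi_1\circ\gamma\simeq\gamma\quad\Longrightarrow\quad
\beta\text{ is contractible.}
\end{equation}

\begin{lemma}[Combing]\label{le:comb}
Let $W$ be a compact surface, $a\in\p W$, and let $x_1,\dots,x_r$ be distinct
interior points. Let $\phi_t$ be an isotopy with $\phi_t(a)=a$ and
$\phi_1(x_j)=x_j$. Suppose that for each $j$ there is a path $\gamma_j$ from $a$
to $x_j$ such that $\phi_1\circ\gamma_j\simeq\gamma_j$ in
$W_j:=W\setminus\{x_1,\dots,x_{j-1}\}$. Then the braid
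$t\mapsto(\phi_t(x_1),\dots,\phi_t(x_r))$ in $\operatorname{int}W$ is trivial.
\end{lemma}

\begin{proof}
Suppose the isotopy has been deformed, with fixed ends, so that it fixes
$a,x_1,\dots,x_{j-1}$. By~\eqref{eq:square} the loop $\phi_t(x_j)$ is
contractible in $W_j$. Hence it is contractible in the interior of $W_j$, which
does not contain $a$. By~(F1) a further deformation fixes $x_j$ as well. After
$r$ steps the braid is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $\sigma$ fix every $c_j$ in $P$, and let $\phi_t$ trace out $\sigma$. Then
$\phi_1(z_j)=z_j$ for all $j$.

\step{1}{If the unframed braid underlying $\sigma$ is trivial, then
$\sigma=1$.}
In this case $\sigma$ has a representative with constant strings, along which
$v_{z_j}$ makes some number $k_j$ of counterclockwise turns. Then
$c_j=\sigma_*c_j=c_j\,g_{j,c}^{k_j}$. The group $\Gamma$ is free, and
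$g_{j,c}\neq1$ because $\Sigma$ is not a sphere. Thus every $k_j$ vanishes.

\step{2}{If $z_0\in\p\Sigma$, then $\sigma=1$.}
Apply Lemma~\ref{le:comb} with $W=\Sigma$, $a=z_0$, $x_j=z_j$ and
$\gamma_j=c_j$, and then apply Step~1.

\step{3}{If $z_0\notin\p\Sigma$, there is a homomorphism $k$ from the stabilizer
to $\Z$ with $k(\Delta_c)=1$.}
The first framed string $t\mapsto d\phi_t(v_{z_1})$ is a loop in the bundle $E$
of nonzero tangent vectors of $\operatorname{int}\Sigma$. Its projection to
$\Sigma$ is contractible, by~\eqref{eq:square} with $\gamma=c_1$. Since
$\pi_2(\Sigma)=0$, the sequence $0\to\Z\to\pi_1(E)\to\pi_1(\Sigma)$ is exact. So
the loop is homotopic to a unique number $k(\sigma)$ of turns in the fiber, and
$k$ is a homomorphism. The isotopy defining $\Delta_c$ ends at the identity on
$U$, so $\Delta_c$ fixes $c$. It turns $v_{z_1}$ once within $U$, so
$k(\Delta_c)=1$.

\step{4}{The homomorphism $k$ is injective.}
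Let $k(\sigma)=0$. By~(F1) with $Y=\emptyset$, deform $\phi_t$ with fixed ends
to an isotopy $\psi_t$ that fixes $z_1$ and $v_{z_1}$. It may move $z_0$. Let
$W$ be obtained from $\Sigma$ by replacing $z_1$ with its circle of directions,
and let $a\in\p W$ be the direction of $v_{z_1}$. Then $\psi_t$ lifts to an
isotopy of $W$ fixing $a$. As $\psi_1=\phi_1$ fixes each $c_j$ in $P$,
Lemma~\ref{le:comb} applies to the points and paths
$$
z_2,\ \dots,\ z_m,\ z_0\qquad\text{and}\qquad
c_2c_1^{-1},\ \dots,\ c_mc_1^{-1},\ c_1^{-1},
$$
in this order. Thus the braid $(\psi_t(z_0),\dots,\psi_t(z_m))$ in $\Sigma$ is
trivial. It is homotopic to $(z_0,\phi_t(z_1),\dots,\phi_t(z_m))$. By~(F2) the
braid underlying $\sigma$ is trivial, and Step~1 gives $\sigma=1$.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

In this section and the next, $\Sigma=\D$. Call a basis $c\in P^m$ {\bf free}
if its meridians freely generate $\Gamma$. The isomorphism $\iota_c$ makes
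sense for every free basis, and marked distinguished configurations give free
bases.

Consider a $(-1)^n$-symmetric integer bilinear form and a vector $a$ with
$\inner aa=d$. From $\kappa d=1+(-1)^n$ one finds that $R_a$ preserves the form,
has inverse $x\mapsto x-\kappa\inner xa a$, and satisfies
\begin{equation}\label{eq:sign}
R_aa=(-1)^{n+1}a.
\end{equation}
Moreover $AR_aA^{-1}=R_{Aa}$ for every automorphism $A$ of the form.

\begin{definition}
A {\bf Picard--Lefschetz system} consists of an abelian group $H$ with a
$(-1)^n$-symmetric integer bilinear form, an action $\rho$ of $\Gamma$ on $H$
preserving the form, and a map $P\to H$, $p\mapsto L_p$,
satisfying~\eqref{eq:PL}.
\end{definition}

A Lefschetz fibration gives such a system. So does a free basis $c$ together
with a matrix $N\in\sN_m$. Take $\Z^m$ with the form $x^TNy$, the action
$\rho_{c,N}:=\rho_N\circ\iota_c^{-1}$, and the map
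$$
\ell_{c,N}:P\to\Z^m,\qquad \ell_{c,N}(c_ih):=\rho_{c,N}(h)^{-1}e_i.
$$
The first two conditions in~\eqref{eq:PL} are clear. The third holds for
$p=c_i$ by definition, and then for $p=c_ih$ by~\eqref{eq:rack}.

\begin{lemma}\label{le:universal}
Let $(H,\rho,L)$ be a Picard--Lefschetz system, let $c$ be a free basis, and put
$N:=(\inner{L_{c_i}}{L_{c_j}})_{i,j}\in\sN_m$. Then the homomorphism
$F:\Z^m\to H$, $e_i\mapsto L_{c_i}$, preserves the forms and satisfies
$$
F\rho_{c,N}(g)=\rho(g)F,\qquad F\ell_{c,N}(p)=L_p.
$$
\end{lemma}

\begin{proof}
It preserves the forms by the choice of $N$. Hence $FR_{e_i}=R_{L_{c_i}}F$,
which is the first identity for the generators $g_{c_i}$ of $\Gamma$. The second
identity holds for $p=c_i$, and follows for $p=c_ih$ from the first.
\end{proof}

\begin{corollary}\label{cor:change}
Let $c,c'$ be free bases and $N\in\sN_m$. Let $S$ be the matrix with columns
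$\ell_{c,N}(c'_j)$, and put $N':=S^TNS$. Then $N'\in\sN_m$ and
\begin{equation}\label{eq:change}
S\rho_{c',N'}(g)=\rho_{c,N}(g)S,\qquad S\ell_{c',N'}=\ell_{c,N}.
\end{equation}
Moreover $S\in\GL_m(\Z)$, and $N\mapsto N'$ is a bijection of $\sN_m$.
\end{corollary}

\begin{proof}
Apply the lemma to the system of $(c,N)$ and the basis $c'$ to
get~\eqref{eq:change}. Let $S'$ be the matrix with columns $\ell_{c',N'}(c_i)$.
Then $SS'=\one$ by~\eqref{eq:change}, so $S'^TN'S'=N$. Thus exchanging $c$ and
$c'$ gives the inverse of $N\mapsto N'$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The moves~\eqref{eq:moves} are given by the same words for every $c$, and
by~\eqref{eq:rack} they transform the meridians by the stated automorphisms of
$\Gamma_m$. So for each $\sigma\in\tB_m$ there are a permutation $\pi$ and
elements $w_j\in\Gamma_m$ such that, for all $c\in\tC$,
$$
(\sigma^*c)_j=c_{\pi(j)}\,\iota_c(w_j),\qquad
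\iota_{\sigma^*c}=\iota_c\circ\sigma_*.
$$
Define $S(\sigma,N)$ by
$$
S(\sigma,N)e_j:=\ell_{c,N}\bigl((\sigma^*c)_j\bigr)=\rho_N(w_j)^{-1}e_{\pi(j)}.
$$
This does not depend on $c$. It is the matrix $S$ of
Corollary~\ref{cor:change} for $c'=\sigma^*c$, and $N'=\sigma^*N$.

We prove~(i). The normalization~\eqref{eq:Snorm} follows from~\eqref{eq:moves},
\eqref{eq:sign} and $R_{e_{k-1}}e_k=e_k-\kappa n_{k-1,k}e_{k-1}$. Evaluating the
second identity in~\eqref{eq:change} at $(\tau^*c')_j=((\sigma\tau)^*c)_j$ gives
the $j$-th column of~\eqref{eq:Scoc}. For uniqueness, note
that~\eqref{eq:Snorm} prescribes $S$ on the generators, each of which permutes
$\sN_m$ by the corollary. Then~\eqref{eq:Scoc} prescribes $S$ on their inverses
and on all products.

We prove~(ii). Equation~\eqref{eq:Scoc} gives
$(\sigma\tau)^*N=\tau^*\sigma^*N$. Given a fibration, apply
Lemma~\ref{le:universal} to its system, for which $N=N^X_c$. Then $F$ maps the
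columns of $S(\sigma,N)$ to the vanishing cycles of $\sigma^*c$. Since $F$
preserves the forms, $N^X_{\sigma^*c}=\sigma^*N^X_c$.

We prove~(iii). The matrix $S$ is an isomorphism between the forms $\sigma^*N$
and $N$ on $\Z^m$, so it descends to the quotients by their kernels. The
remaining assertion is the first identity in~\eqref{eq:change}, evaluated at
$\iota_{c'}(g)=\iota_c(\sigma_*g)$.
\end{proof}

\section{Proof of Theorem~C}\label{sec:C}

Formula~\eqref{eq:Q} defines $Q_{c,N}$ for every free basis $c$.

\step{1}{We have $Q_{c,N}\in\sN_Z$. In the situation of
Corollary~\ref{cor:change}, $Q_{c',N'}=Q_{c,N}$.}
Write $\ell:=\ell_{c,N}$. For every $q\in P$ ending at $z'$ we have
\begin{equation}\label{eq:intrinsic}
Q_{c,N}(z,z')=\bigl\langle\ell\bigl(s(z,z')\,q\bigr),\ell(q)\bigr\rangle.
\end{equation}
Indeed, let $z=z_i$ and $z'=z_j$. For $q=c_j$ we have $s(z,z')q=c_i\,\iota_c(g)$
with $g$ as in~\eqref{eq:Q}, so the right side is
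$\inner{\rho_N(g)^{-1}e_i}{e_j}=(N\rho_N(g))_{ij}$. Replacing $q$ by $qh$
applies the isometry $\rho_{c,N}(h)^{-1}$ to both arguments. The first
assertion now follows from~\eqref{eq:intrinsic} and $s(z',z)=s(z,z')^{-1}$. The
second follows from~\eqref{eq:intrinsic} and~\eqref{eq:change}.

\step{2}{There is a free basis $b$ for which $N\mapsto Q_{b,N}$ is a bijection
$\sN_m\to\sN_Z$.}
After a generic rotation of the disc, the points of $Z\cup\{z_0\}$ have distinct
real parts and no $v_z$ is vertical. Number the points of $Z$ so that
$\operatorname{Re}z_1<\dots<\operatorname{Re}z_m$, and cut $\D$ vertically
upwards from each $z_k$ to the boundary. The complement of the cuts is simply
connected. Let $b_k\in P$ be the path to $z_k$ in this complement. The meridians
$g_k$ of the $b_k$ are the usual free generators of $\Gamma$: the word of a loop
has one letter $g_k$ for each crossing of the $k$-th cut from right to left, and
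one letter $g_k^{-1}$ for each crossing from left to right.

Fix $i<j$. Let $K_{ij}=\{k_1<\dots<k_r\}$ be the set of indices $k$ with $i<k<j$
for which $z_k$ lies below the segment from $z_j$ to $z_i$. Between its
endpoints, the segment crosses exactly the cuts with index in $K_{ij}$, once
each and from right to left. The turns at its ends can cross only the cuts $i$
and $j$. Hence
$$
b_i^{-1}\cdot s(z_i,z_j)\cdot b_j=g_i^{\alpha}\,g_{k_1}\cdots g_{k_r}\,g_j^{\beta}
$$
for some integers $\alpha,\beta$. By~\eqref{eq:sign}, the outer factors
contribute only a sign to~\eqref{eq:Q}, and this sign is independent of $N$.
Therefore
\begin{align}
\pm\,Q_{b,N}(z_i,z_j)
&=e_i^TN(\one-\kappa E_{k_1}N)\cdots(\one-\kappa E_{k_r}N)e_j\notag\\
&=n_{ij}+\sum_{u\ge1}(-\kappa)^u
\sum_{\substack{l_1<\dots<l_u\\ l_1,\dots,l_u\in K_{ij}}}
n_{il_1}n_{l_1l_2}\cdots n_{l_uj}.\label{eq:triangular}
\end{align}
The double sum involves only entries $n_{kl}$ with $0<l-k<j-i$. Given
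$Q\in\sN_Z$, the equations $Q_{b,N}(z_i,z_j)=Q(z_i,z_j)$ for $i<j$ thus have a
unique integer solution $(n_{ij})_{i<j}$, by induction on $j-i$. Elements of
$\sN_m$ and of $\sN_Z$ are freely determined by their entries above the
diagonal, so Step~2 follows.

\step{3}{We prove Theorem~C.}
Step~1 with $c'=\sigma^*c$ is the asserted invariance. Step~1 with $c'=b$ shows
that $N\mapsto Q_{c,N}$ is the composite of the bijections in
Corollary~\ref{cor:change} and Step~2. Hence, for each $Q\in\sN_Z$ and each
$c\in\tC$, exactly one $N_c\in\sN_m$ satisfies $Q_{c,N_c}=Q$. By invariance
$Q_{\sigma^*c,\sigma^*N_c}=Q$, and so $N_{\sigma^*c}=\sigma^*N_c$.\qed

\section{An example}\label{sec:ex}

Let $z_0\notin\p\Sigma$. The isotopy defining $\Delta_c$ can be chosen to end at
the Dehn twist in a collar just outside $U$. This diffeomorphism fixes every arc
$c_i$ pointwise, so $\cS_c(\Delta_c)=\one=\cS_c(1)$. Yet it acts nontrivially on
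$\Gamma$. For instance, if $\Sigma$ is the torus and $m=1$, then $\Gamma$ is
free of rank two, $g_{1,c}$ is the commutator of a basis, and $\Delta_c$ acts as
conjugation by $g_{1,c}^{\pm1}$.

In general, $\Sigma\setminus\operatorname{int}U$ has negative Euler
characteristic. Its fundamental group is therefore free and nonabelian, and it
embeds in $\Gamma$ by van Kampen's theorem. On this subgroup $\Delta_c^k$ acts
as conjugation by $[\p U]^{\pm k}$, which is nontrivial for $k\ne0$. Together
with Proposition~\ref{prop:stab}, this shows that no nontrivial framed braid
gives the trivial mapping class. So Theorem~A is unchanged if $\tB$ is read as a
group of mapping classes, as is also done in~\cite{MOS}.

Thus, for an interior base point, $\cS_c$ is not injective and $\tB$ does not
act freely on $\tC$. The difficulty in~\cite{MOS} lies in Step~5 of the proof of
Theorem~4.1, where the differential at $z_0$ is made equal to the identity along
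a whole isotopy. For the full twist this differential winds once around
$\GL^+(2,\mathbb R)$. Theorems~B and~C are not affected, since they concern a
base point on the boundary.

\end{document}
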